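\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt
        \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}

\title{Excluding a biclique and all subdivisions that preserve a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\begin{document}
\maketitle
\begin{abstract}
Let $H$ be a graph and $F$ a forest of $H$. We show that, for some $c>0$ and all $s\ge 2$, every graph $G$ with average degree
at least $s^c$ has either a $K_{s,s}$ subgraph, or an induced subdivision of $H$ in which no edge of $F$ is subdivided.
This unifies a theorem of Kierstead and Penrice about trees with a theorem of K\"uhn and Osthus about subdivisions, and answers
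two questions of Nguyen, Scott and Seymour. The subdivision can be chosen with $O(\log|G|)$ vertices, and the lengths of the
subdivided edges can be varied independently, in steps of two, over any fixed range.
\end{abstract}

\section{Introduction}

Our graphs are finite and simple, and logarithms are to base two. A graph $G$ has $|G|$ vertices, and it {\em contains} $H$ if
it has an induced subgraph isomorphic to $H$. An {\em $s$-biclique} of $G$ is a subgraph isomorphic to $K_{s,s}$, induced or not.
A {\em forest of $H$} is a subgraph of $H$ with no cycle. An {\em ideal} is a hereditary class of graphs. It is
{\em degree-bounded} if there is a function $f$ such that every member with no $s$-biclique has average degree at most $f(s)$, and
{\em polynomially degree-bounded} if $f$ can be taken to be a polynomial. (See \cite{survey} for a survey.)

Large average degree says little about induced subgraphs, as complete graphs and complete bipartite graphs show. It says much more
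when large bicliques are forbidden, and there are two basic theorems of this kind. The first is due to Kierstead and Penrice~\cite{KP}:

\begin{thm}\label{KP}
For every forest $F$, the ideal of graphs that do not contain $F$ is degree-bounded.
\end{thm}
The second is due to K\"uhn and Osthus~\cite{KO}:
\begin{thm}\label{KO}
For every graph $H$, the ideal of graphs that contain no subdivision of $H$ is degree-bounded.
\end{thm}

Both ideals are now known to be polynomially degree-bounded. For \ref{KP} this was shown by Scott, Seymour and Spirkl~\cite{poly1},
and for \ref{KO} by Bourneuf, Buci\'c, Cook and Davies~\cite{BBCD} and by Gir\~ao and Hunter~\cite{GH}. Hunter, Milojevi\'c, Sudakov
and Tomon~\cite{HMST} gave further bounds. Recent work on \ref{KO} includes the nearly tight bounds of Hunter, Milojevi\'c, Morawski and
Sudakov~\cite{HMMS}, and the results of Kuang and Wang~\cite{KW} for graphs of large girth.

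Neither of \ref{KP} and \ref{KO} implies the other: the first yields no cycles, and the second does not let us say which edges
are subdivided. Nguyen, Scott and Seymour~\cite[section 4]{NSS} proposed a common generalization, in which we are given a forest $F$ of $H$
and exclude only the subdivisions of $H$ that leave $F$ intact. They asked whether \ref{KP} and \ref{KO} can be unified in this
way, and whether their polynomial versions can. We answer both questions positively.
Following~\cite{pure2}, an {\em $F$-filleting} of $H$ is a subdivision of $H$ in which the subdivided edges are precisely those not in $F$.

\begin{thm}\label{main}
For every graph $H$ and every forest $F$ of $H$, there exists $c>0$ such that for all $s\ge 2$, every graph with no $s$-biclique and
with average degree at least $s^c$ contains an $F$-filleting of $H$.
\end{thm}
No subgraph $F$ with a cycle has this property, because there are graphs with arbitrarily large girth and average degree.

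It is easy to find a copy of $F$. The trouble lies in joining up its vertices, since the joining paths may have to be long, and
the neighbours of one path may block the next. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure2} met the same difficulty in
a different setting, that of sparse graphs with no two anticomplete sets of linear size, and they overcame it when $F$ is a path. Their idea was to
prepare the connections first. They set aside many pairwise anticomplete connected sets, each at distance two from a large base, forming what they
call a ``ladder''. Only then did they look for a tree, in the bases, and they made it ``versatile'': its leaves can be linked in pairs in any
desired way.

We follow the same plan. In \cite{pure2} the links are completed by means of an edge between two large sets, and we have no such edges.
Instead we pass to a very unbalanced bipartite graph, and spend the imbalance on removing every unwanted edge from the ladder. What results is
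a whole subgraph of large minimum degree that is versatile.

To state this, let $C$ be an induced subgraph of $G$. A {\em handle} on $C$ is a path $P$ of $G$, of length at least two, such that the vertices
of $P$ in $C$ are precisely its two ends, and $C\cup P$ is an induced subgraph of $G$. A set $B\subseteq V(C)$ is
{\em $(\ell_1\LL \ell_m)$-versatile for $C$} if, whenever $x_i,y_i\in B$ are distinct for $1\le i\le m$, there are handles
$P_1\LL P_m$ on $C$ such that
\begin{itemize}
\item $P_i$ has ends $x_i,y_i$ and length $\ell_i$, for $1\le i\le m$; and
\item the interiors of $P_1\LL P_m$ are pairwise disjoint, and no edge joins two of them.
\end{itemize}
Different pairs may share vertices, and the lengths do not depend on the pairs.

\begin{thm}\label{core}
For all integers $k\ge 2$ and $m\ge 1$, there exists $c>0$ with the following property. Let $s\ge 2$, and let $G$ be a graph with no $s$-biclique
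and with average degree at least $s^c$. Then $G$ has an induced bipartite subgraph $C$, with bipartition $(A,B)$, such that
\begin{itemize}
\item $C$ has minimum degree at least $k$ and has no cycle of length four; and
\item $B$ is $(\ell_1\LL \ell_m)$-versatile for $C$, for some even integers $\ell_1\LL \ell_m\le 8\log|G|+8$.
\end{itemize}
\end{thm}

The next section states a strengthening of \ref{main} that controls the lengths of the subdivided edges. In section \ref{sec:reduce} we reduce to
unbalanced bipartite graphs, using two known theorems; the rest of the proof is self-contained. After two lemmas in section \ref{sec:prelim}, we construct one
piece of the ladder in section \ref{sec:cone}, assemble the pieces in section \ref{sec:ladder}, and complete the proof in section \ref{sec:general}. The last section
concerns colouring.

\section{Statement of results}

If $J$ is a subdivision of $H$ and $e\in E(H)$, the {\em length of $e$ in $J$} is the length of the path of $J$ that replaces $e$.
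Since $G$ might be bipartite, we cannot prescribe the parities of these lengths at will, and so it is convenient to begin with a bipartite graph $H$ and
make all the lengths odd. We will prove:

\begin{thm}\label{lengths}
Let $H$ be a bipartite graph, let $F$ be a forest of $H$, and let $g\ge 0$ be an integer. Then there exists $c>0$ with the following property.
Let $s\ge 2$, and let $G$ be a graph with no $s$-biclique and with average degree at least $s^c$. Then there are odd integers $\ell_e$
$(e\in E(H)\setminus E(F))$, with $3\le \ell_e\le 8\log|G|+9$, such that for every choice of $i_e\in \{0\LL g\}$ $(e\in E(H)\setminus E(F))$,
$G$ contains the $F$-filleting of $H$ in which each $e\in E(H)\setminus E(F)$ has length $\ell_e+2i_e$.
\end{thm}

If $H$ has a cycle, the logarithmic bound has the right order, since for each $d\ge 3$ there are arbitrarily large $d$-regular graphs $G$ with girth
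$\Omega(\log|G|)$~\cite{ES}. For subdivisions that need not be induced, a logarithmic bound was proved by Montgomery~\cite{montgomery}, and lengths were
prescribed modulo a constant by Thomassen~\cite{thomassen}.

\bigskip
\noindent{\bf Proof of \ref{main}, assuming \ref{lengths}.\ \ }
Colour $V(H)$ with two colours so that each edge of $F$ has ends of different colours. Subdivide once each edge whose ends have the same colour,
and add one of its two halves to $F$, as a pendant edge. This produces a bipartite graph $H'$ and a forest $F'$ of $H'$. Every $F'$-filleting of $H'$ is an
$F$-filleting of $H$, so it suffices to apply \ref{lengths} to $H',F'$ with $g=0$.~\bbox

Three special cases may be worth recording. In each, $G$ has no $s$-biclique, and has average degree at least a suitable power of $s$ (the exponent
depends on $k$).
\begin{itemize}
\item Let $H$ be a wheel with $k\ge 3$ spokes, and let $F$ consist of the spokes. Then $G$ has an induced cycle, and another vertex with exactly $k$
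neighbours in it. Bousquet and Thomass\'e~\cite{BT} obtained wheels with many spokes from the stronger assumption that $G$ is triangle-free and has
large chromatic number.
\item Let $H$ be a cycle with $k$ chords that form a forest, and let $F$ consist of the chords. Then $G$ has a cycle with exactly $k$ chords, arranged
as in $H$.
\item Let $H$ be a cycle of length four, and let $F$ be a three-edge path. Then \ref{lengths} shows that $G$ has induced cycles with $k$ consecutive even lengths.
Without the word ``induced'', this is a theorem of Verstra\"ete~\cite{verstraete}.
\end{itemize}

In fact, girth and parity are the only obstructions for a wide class of constraints on the lengths. Let us say a set of positive integers is {\em tame} if
its even members either are finite in number or have bounded gaps, and the same holds for its odd members. Finite sets and arithmetic progressions are tame.
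Let $\Lambda$ assign a tame set $\Lambda_e$ to each edge $e$ of a graph $H$. A {\em $\Lambda$-subdivision} is a subdivision $J$ of $H$ in which the length of each
edge $e$ belongs to $\Lambda_e$. An edge $e$ is {\em slack} in $J$ if infinitely many members of $\Lambda_e$ have the same parity as the length of $e$ in $J$.

\begin{thm}\label{characterize}
Let $H,\Lambda$ be as above, and let $\mathcal{I}$ be the ideal of graphs that contain no $\Lambda$-subdivision. Then the following are equivalent:
\begin{itemize}
\item $\mathcal{I}$ is degree-bounded;
\item $\mathcal{I}$ is polynomially degree-bounded;
\item there is a bipartite $\Lambda$-subdivision $J$ such that every cycle of $H$ has an edge that is slack in $J$.
\end{itemize}
\end{thm}
\noindent{\bf Proof, assuming \ref{lengths}.\ \ }
Suppose that $J$ is as in the third statement. For each slack edge $e$, delete one edge from the path of $J$ that replaces $e$. What remains is a forest $F$ of $J$.
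Choose $g$ so large that, for each slack edge $e$, any $g+1$ consecutive positive integers with the parity of the length of $e$ include a member of $\Lambda_e$.
If we apply \ref{lengths} to $J,F,g$, then the numbers $i_e$ can be chosen to give a $\Lambda$-subdivision. So the second statement holds, and it implies the first.

Now suppose that the third statement is false. Then every bipartite $\Lambda$-subdivision has a cycle made from edges of $H$ that are not slack, and the length of such a
cycle is bounded in terms of $H$ and $\Lambda$. Hence $\mathcal{I}$ includes all bipartite graphs of sufficiently large girth. These have no $2$-biclique, and their average degree
is unbounded, so the first statement is false.~\bbox

\section{Unbalanced pairs}\label{sec:reduce}

We will use two known theorems. The first is due to Gir\~ao and Hunter~\cite{GH}; without the polynomial bound, it was proved by McCarty~\cite{mccarty}.

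\begin{thm}\label{GH}
For every $d$ there exists $c>0$ such that for all $s\ge 2$, every graph with no $s$-biclique and with average degree at least $s^c$ has an induced
subgraph with average degree at least $d$ and with no cycle of length four.
\end{thm}
The second is due to Kwan, Letzter, Sudakov and Tran~\cite{KLST}.
\begin{thm}\label{KLST}
For all $t,d$ there exists $d'$ such that every graph with no $K_t$ subgraph and with average degree at least $d'$ has an induced bipartite subgraph with average degree
at least $d$.
\end{thm}

Let $k\ge 2$ be an integer and let $R\ge 1$. A {\em $(k,R)$-pair} in $G$ is a pair $(A,B)$ of disjoint stable sets such that
\begin{itemize}
\item every vertex in $A$ has exactly $k$ neighbours in $B$;
\item $G[A\cup B]$ has no cycle of length four; and
\item $|A|>R|B|$.
\end{itemize}
In particular, $A$ and $B$ are nonempty. We say that $(A',B')$ is {\em inside} $(A,B)$ if $A'\subseteq A$ and $B'\subseteq B$.

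The next result is proved by sampling one side of a bipartite graph, a device that goes back to K\"uhn and Osthus~\cite{KO}. The colours are needed only in the last section, and
until then we take $r=1$.

\begin{thm}\label{getpair}
For all integers $k\ge 2$ and $r\ge 1$, and all $R\ge 1$, there exists $c>0$ with the following property. Let $s\ge 2$, and let $G$ be a graph with no $s$-biclique and with
average degree at least $s^c$, whose edges are coloured with $r$ colours. Then there is a $(k,R)$-pair $(A,B)$ in $G$ such that all edges between $A$ and $B$ have the same colour.
\end{thm}
\Proof
Choose $d>32rR(2rk)^k$. A graph with no cycle of length four has no $K_4$ subgraph. So by \ref{GH} and \ref{KLST}, we can choose $c$ such that $G$ has an induced bipartite subgraph
with no cycle of length four and with average degree at least $d$. Among all such subgraphs choose $J$ with the largest average degree, $D$ say. Every vertex of $J$ has degree at
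least $D/2$, since otherwise deleting it would increase the average degree.

Let $(X,Y)$ be a bipartition of $J$ with $|X|\ge |Y|$. Then $J$ has at most $D|X|$ edges, and so at least $|X|/2$ vertices in $X$ have degree at most $2D$ in $J$. Each of them
is incident with at least $D/(2r)$ edges of $J$ of one colour. Hence there is a colour, red say, and a set $X'\subseteq X$ with $|X'|\ge |Y|/(2r)$, such that each vertex in $X'$
is incident with at most $2D$ edges of $J$, at least $D/(2r)$ of them red.

Choose $B\subseteq Y$ at random, including each vertex independently with probability $1/D$. Let $A$ be the set of vertices in $X'$ that have exactly $k$ neighbours in $B$ and are joined to
all of them by red edges. Since $D/(2r)\ge k$ and $\binom{n}{k}\ge (n/k)^k$ for $n\ge k$, each vertex in $X'$ belongs to $A$ with probability at least
$$\left(\frac{D}{2rk}\right)^k D^{-k}\left(1-\frac1D\right)^{2D}\ge \frac{1}{16(2rk)^k}.$$
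Thus the expectation of $|A|-R|B|$ is at least
$$\frac{|Y|}{32r(2rk)^k}-\frac{R|Y|}{D}>0.$$
For some choice of $B$ we therefore have $|A|>R|B|$, and then $(A,B)$ is the required pair.~\bbox

\section{Some preliminaries}\label{sec:prelim}

A $(k,R)$-pair $(A,B)$ is {\em tight} if there is no $(k,R)$-pair $(A',B')$ inside it with $B'\ne B$. Inside every $(k,R)$-pair there is a tight one, as we see by making $B'$ minimal.

\begin{thm}\label{tight}
Let $(A,B)$ be a tight $(k,R)$-pair. Then for every nonempty $W\subseteq B$, more than $R|W|$ vertices in $A$ have a neighbour in $W$.
\end{thm}
\Proof
Let $A'$ be the set of vertices in $A$ with no neighbour in $W$. The pair $(A',B\setminus W)$ satisfies the first two conditions in the definition of a $(k,R)$-pair, so by tightness it fails
the third. Hence $|A\setminus A'|>R|B|-R|B\setminus W|=R|W|$.~\bbox

We also need the following standard greedy embedding.

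\begin{thm}\label{forest}
Let $T$ be a forest with a bipartition $(T_A,T_B)$. Let $C$ be a bipartite graph with bipartition $(A,B)$, with no cycle of length four, and with minimum degree at least $|T|+2$. Then there
is an isomorphism from $T$ to an induced subgraph of $C$ that maps $T_A$ into $A$ and $T_B$ into $B$.
\end{thm}
\Proof
Add two adjacent vertices to $T$, one on each side, and join each component of $T$ to one of them by a single edge, respecting the bipartition. This gives a tree with $|T|+2$ vertices,
of which $T$ is an induced subgraph. We embed this tree one leaf at a time, starting with any one of its vertices on the correct side of $C$.

Let $S$ be the set of vertices of $C$ used so far, and suppose that we wish to attach a new leaf at $v\in S$. We need a neighbour of $v$ that is not in $S$ and has no other neighbour in $S$.
A vertex of $S$ on the side opposite to $v$ rules out only itself. A vertex of $S\setminus \{v\}$ on the same side as $v$ rules out at most one neighbour of $v$, since $C$ has no cycle of length four.
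So fewer than $|S|\le |T|+1$ neighbours of $v$ are ruled out, and a suitable one remains.~\bbox

\section{Finding a cone}\label{sec:cone}

Let $(A,B)$ be a $(k,R)$-pair in $G$. A {\em cone over $(A,B)$}, with {\em apex} $z$ and {\em height} $h\ge 2$, is a family of induced paths $Q(b)$ $(b\in B)$ of $G$ such that for each $b\in B$,
\begin{itemize}
\item $Q(b)$ has length $h$, and its ends are $z$ and $b$;
\item the set $Q^-(b)=V(Q(b))\setminus \{b\}$ is disjoint from $A\cup B$; and
\item $b$ is the only vertex in $A\cup B$ with a neighbour in $Q^-(b)$.
\end{itemize}
Different paths of a cone may meet, and there may be edges between them.

Cones take the place of the connected sets in the ladders of \cite{pure2}. To find one, we grow a ball until its growth slows down, and select a dense level of the ball. We then thin out this level
and the level two steps before it at random. Since the vertices in $A$ have bounded degree, the thinning costs only a constant factor.

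\begin{thm}\label{cone}
Let $k\ge 2$ be an integer, let $R\ge 1$, and let $R'=2^{3k^2+2}R$. Let $(A,B)$ be a $(2k,R')$-pair in $G$. Then there is a $(k,R)$-pair $(A',B')$ inside $(A,B)$, and a cone over $(A',B')$
with apex in $B$ and height at most $2\log|G|+2$, all of whose paths are paths of $G[A\cup B]$.
\end{thm}
\Proof
We may assume that $(A,B)$ is tight. Let $J=G[A\cup B]$, choose $z\in B$, and for $i\ge 0$ let $M_i$ be the set of vertices at distance exactly $i$ from $z$ in $J$. Thus $M_i\subseteq B$ when $i$ is even, and
$M_i\subseteq A$ when $i$ is odd. For $j\ge 1$, let $A_j$ be the set of vertices in $A$ with at least $k$ neighbours in $M_{2j}$.
\\
\\
(1) {\em There exists $j$ with $1\le j\le \log|G|+1$ such that $|A_j|>R'|M_{2j}|/2$.}
\\
\\
For $i\ge 0$ let $W_i=M_0\cup M_2\cup\cdots\cup M_{2i}$, and choose $i\ge 0$ minimum with $|W_{i+1}|\le 2|W_i|$. Then $|W_i|\ge 2^i$, and so $i\le \log|G|$. By \ref{tight}, more than
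$R'|W_i|\ge R'|W_{i+1}|/2$ vertices in $A$ have a neighbour in $W_i$. Each such vertex belongs to $M_{2t+1}$ for some $t\le i$, and so has at least $k$ of its $2k$ neighbours in one of $M_{2t},M_{2t+2}$.
Since $|M_0|=1<k$, it belongs to one of $A_1\LL A_{i+1}$. Consequently
$$\sum_{j=1}^{i+1}|A_j|>\frac{R'}{2}\sum_{j=1}^{i+1}|M_{2j}|,$$
and (1) follows.

\bigskip

Fix $j$ as in (1). For each $b\in M_{2j}$, choose a shortest path $Q(b)$ of $J$ between $z$ and $b$. It is induced and has length $2j$. Let $p(b)$ and $q(b)$ be its vertices in $M_{2j-1}$ and $M_{2j-2}$ respectively. Let
$$A^*=A_j\setminus \{p(b):b\in M_{2j}\}.$$
Then $|A^*|>(R'/2-1)|M_{2j}|\ge 2^{3k^2}R|M_{2j}|$. For each $a\in A^*$, fix a set $S(a)$ of $k$ neighbours of $a$ in $M_{2j}$.

Choose $X\subseteq M_{2j-2}\cup M_{2j}$ at random, including each vertex independently with probability $1/2$, and define $B'$ and $A'$ as follows:
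\begin{itemize}
\item $B'$ is the set of all $b\in X\cap M_{2j}$ such that $q(b)\in X$ and $b$ is the only neighbour of $p(b)$ in $X\cap M_{2j}$;
\item $A'$ is the set of all $a\in A^*$ such that $S(a)\subseteq B'$ and $a$ has no neighbour in $X\setminus S(a)$.
\end{itemize}
(2) {\em Each $a\in A^*$ belongs to $A'$ with probability at least $2^{-3k^2}$.}
\\
\\
Let $I=S(a)\cup \{q(b):b\in S(a)\}$. Let $O_1$ be the set of neighbours of $a$ in $(M_{2j-2}\cup M_{2j})\setminus S(a)$, and let $O_2$ be the union, over $b\in S(a)$, of the set of neighbours of $p(b)$ in
$M_{2j}\setminus \{b\}$. If $X$ includes $I$ and is disjoint from $O_1\cup O_2$, then $a\in A'$.

We claim that $I$ is disjoint from $O_1\cup O_2$. Let $b\in S(a)$. The vertices $a$ and $p(b)$ are distinct, by the definition of $A^*$, and both are adjacent to $b$. Since $J$ has no cycle of length four, they have no other common neighbour
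in $J$. Thus $a$ is not adjacent to $q(b)$, and $p(b)$ has no neighbour in $S(a)\setminus \{b\}$. The first fact shows that $I\cap O_1=\emptyset$. The second shows that $I\cap O_2=\emptyset$, because $I\cap M_{2j}=S(a)$.

Every vertex in $I\cup O_1\cup O_2$ is a neighbour in $B$ either of $a$, or of $p(b)$ for some $b\in S(a)$. Hence $|I\cup O_1\cup O_2|\le 2k+k(2k-1)\le 3k^2$, and (2) follows.

\bigskip

By (2), we can fix $X$ such that
$$|A'|\ge 2^{-3k^2}|A^*|>R|M_{2j}|\ge R|B'|.$$
For each $a\in A'$, the set of its neighbours in $B'$ is $S(a)$, since $S(a)\subseteq B'\subseteq X$. So $(A',B')$ is a $(k,R)$-pair.
\\
\\
(3) {\em The paths $Q(b)$ $(b\in B')$ form a cone over $(A',B')$.}
\\
\\
Let $b\in B'$. We have $B'\subseteq M_{2j}$ and $A'\subseteq M_{2j-1}\cup M_{2j+1}$. The vertices of $Q^-(b)$ lie in $M_0\cup\cdots\cup M_{2j-1}$, and the only one in $M_{2j-1}$ is $p(b)$, which is not in $A^*$. So $Q^-(b)$ is disjoint from
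$A'\cup B'$.

The vertices of $Q^-(b)$ other than $p(b),q(b)$ lie in $M_0\cup\cdots\cup M_{2j-3}$, and so have no neighbours in $A'\cup B'$. The vertex $q(b)$ has no neighbour in $B'$, since $B$ is stable. It has none in $A'$, since it belongs to
$X\cap M_{2j-2}$, while all neighbours in $X$ of vertices in $A'$ belong to $M_{2j}$. Finally, $p(b)$ has no neighbour in $A'$, since $A$ is stable, and its only neighbour in $B'\subseteq X\cap M_{2j}$ is $b$. Hence (3) holds.

\bigskip

The cone in (3) has apex $z\in B$ and height $2j\le 2\log|G|+2$, as \ref{cone} requires.~\bbox

\section{Building the ladder}\label{sec:ladder}

We now apply \ref{cone} repeatedly, each time inside the pair produced by the previous application. This nesting is in the spirit of Mader's proof that large average degree forces large clique minors~\cite{mader}. The resulting
sequence of cones is our ladder.

One cone is enough to provide a handle between any two vertices of $B'$, but the length of that handle depends on the two vertices. Three cones provide handles that all have the same length.

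\begin{thm}\label{handle}
For every integer $k\ge 2$ and every $R\ge 1$, there exists $R'\ge 1$ with the following property. Let $(A,B)$ be an $(8k,R')$-pair in $G$. Then there is a $(k,R)$-pair $(A',B')$ inside $(A,B)$, and an even integer
$\ell\le 8\log|G|+8$, such that every two distinct vertices in $B'$ are the ends of a handle on $G[A'\cup B']$ that has length $\ell$ and is a path of $G[A\cup B]$.
\end{thm}
\Proof
Let $(A_0,B_0)=(A,B)$. If $R'$ is large enough, three applications of \ref{cone} give the following, for $i=1,2,3$:
\begin{itemize}
\item a $(2^{3-i}k,R_i)$-pair $(A_i,B_i)$ inside $(A_{i-1},B_{i-1})$, for some $R_i$, where $R_3=R$; and
\item a cone $Q_i(b)$ $(b\in B_i)$ over $(A_i,B_i)$, whose paths are paths of $G[A_{i-1}\cup B_{i-1}]$, with apex $z_i\in B_{i-1}$ and height $h_i\le 2\log|G|+2$.
\end{itemize}
Write $V_i=A_i\cup B_i$, so $V_3\subseteq V_2\subseteq V_1\subseteq V_0$, and let $(A',B')=(A_3,B_3)$.

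The vertices $z_2,z_3$ both belong to $B_1$, and they are distinct since $z_3\in B_2$ and $z_2\notin B_2$. The paths $Q_1(z_2)$ and $Q_1(z_3)$ share the vertex $z_1$. So there is an induced path $M$ of $G$ between $z_2$ and $z_3$, of length $h\le 2h_1$ say,
whose interior is a subset of $Q_1^-(z_2)\cup Q_1^-(z_3)$. By the definition of a cone, we have:
\\
\\
(1) {\em The interior of $M$ is disjoint from $V_1$, and no vertex in $V_1\setminus \{z_2,z_3\}$ has a neighbour in it.}

\bigskip

Let $\ell=h_2+h+h_3$, so $\ell\le 8\log|G|+8$. Each of $h_2,h,h_3$ is the length of a path of the bipartite graph $G[A\cup B]$ with both ends in $B$, and so $\ell$ is even. Now let $x,y\in B_3$ be distinct.
\\
\\
(2) {\em The paths $Q_2(x)$ and $Q_3(y)$ are vertex-disjoint, and no edge joins them.}
\\
\\
The path $Q_3(y)$ lies in $G[V_2]$. The set $Q_2^-(x)$ is disjoint from $V_2$, and $x$ is the only vertex in $V_2$ with a neighbour in it. So it suffices to show that $x$ is not in $Q_3(y)$ and has no neighbour there.
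Since $x\in V_3\setminus \{y\}$, it is not in $Q_3^-(y)$ and has no neighbour in $Q_3^-(y)$; and $x,y$ are distinct and nonadjacent. So (2) holds.

\bigskip

The paths $Q_2(x)$ and $Q_3(y)$ both lie in $G[V_1]$. By (1) and (2), $P=Q_2(x)\cup M\cup Q_3(y)$ is therefore an induced path of $G[A\cup B]$ between $x$ and $y$, of length $\ell$. Its interior is the union of $Q_2^-(x)$, $Q_3^-(y)$ and the interior of $M$.
All three of these sets are disjoint from $V_3$. The only vertex in $V_3$ with a neighbour in the first is $x$, and the only one with a neighbour in the second is $y$. None has a neighbour in the third, by (1), since $z_2,z_3\notin V_3$.
Hence $P$ is a handle on $G[V_3]$.~\bbox

\noindent{\bf Proof of \ref{core}.\ \ }
Let $R_m=k$. For $i=m,m-1\LL 1$ in turn, let $R_{i-1}$ be the number $R'$ given by \ref{handle} when $k,R$ are replaced by $8^{m-i}k,R_i$. Choose $c$ as in \ref{getpair}, so that $G$ has an $(8^mk,R_0)$-pair $(A_0,B_0)$.

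For $i=1\LL m$ in turn, apply \ref{handle} to $(A_{i-1},B_{i-1})$, and let it give the $(8^{m-i}k,R_i)$-pair $(A_i,B_i)$ and the even integer $\ell_i\le 8\log|G|+8$. Write $V_i=A_i\cup B_i$.
Let $(A,B)$ be a tight $(k,k)$-pair inside $(A_m,B_m)$, and let $C=G[A\cup B]$. Then $C$ has no cycle of length four. Each vertex in $A$ has degree $k$ in $C$, and by \ref{tight} each vertex in $B$ has degree more than $k$ in $C$.

Let $x_i,y_i\in B$ be distinct, for $1\le i\le m$. For each $i$, there is a handle $P_i$ on $G[V_i]$, with ends $x_i,y_i$ and length $\ell_i$, that is a path of $G[V_{i-1}]$. Since $x_i,y_i\in V(C)\subseteq V_i$, it is also a handle on $C$.

Now let $1\le i<j\le m$. The interior of $P_j$ is a subset of $V_{j-1}\setminus V_j$, and hence of $V_i\setminus \{x_i,y_i\}$. The interior of $P_i$ is disjoint from $V_i$, and has no neighbours in $V_i\setminus \{x_i,y_i\}$.
So the two interiors are disjoint and no edge joins them. Thus $B$ is $(\ell_1\LL \ell_m)$-versatile for $C$.~\bbox

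\section{The general proof}\label{sec:general}

It remains to place a suitable forest in the graph $C$ of \ref{core}. The lengths of the handles do not depend on their ends, so we can adjust the length of an edge by sliding the end of its handle along a pendant path. (Paths of equal length to the
root of a levelling are used in a similar way in \cite{verstraete}.)

\bigskip
\noindent{\bf Proof of \ref{lengths}.\ \ }
We may assume that $V(F)=V(H)$. Let $(H_A,H_B)$ be a bipartition of $H$, and let the edges of $H$ not in $F$ be $e_1\LL e_m$, where $e_t=u_tv_t$ with $u_t\in H_A$ and $v_t\in H_B$.

Let $T$ be obtained from $F$ by adding, for $1\le t\le m$, a path $L_t$ of length $2g+1$ that has one end $u_t$ and otherwise consists of new vertices. For $0\le i\le g$, let $w_t^i$ be the vertex of $L_t$ at distance $2i+1$ from $u_t$.
Then $T$ is a forest, and it has a bipartition $(T_A,T_B)$ with $H_A\subseteq T_A$ and $H_B\subseteq T_B$. All the vertices $v_t$ and $w_t^i$ belong to $T_B$.

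Choose $c$ as in \ref{core}, with $k=|T|+2$ and with $m$ replaced by $\max(m,1)$. Given $G$, let $C$, $(A,B)$ and $\ell_1\LL \ell_m$ be as in \ref{core}. By \ref{forest}, we may regard $T$ as an induced subgraph of $C$ with $T_B\subseteq B$.
For $1\le t\le m$ let $\ell_{e_t}=\ell_t+1$. This is odd, and $3\le \ell_{e_t}\le 8\log|G|+9$.

Now let $i_1\LL i_m\in \{0\LL g\}$. Since $B$ is versatile, there are handles $P_1\LL P_m$ on $C$, where $P_t$ has ends $w_t^{i_t},v_t$ and length $\ell_t$, whose interiors are pairwise disjoint and have no edges between them. It follows that
$T\cup P_1\cup\cdots\cup P_m$ is an induced subgraph of $G$. For each $t$, delete from it the vertices of $L_t$ that are further from $u_t$ than $w_t^{i_t}$. What remains is an induced subgraph of $G$, and it is the $F$-filleting of $H$ in which $e_t$ has length
$$(2i_t+1)+\ell_t=\ell_{e_t}+2i_t$$
for $1\le t\le m$.~\bbox

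\section{Parallels with $\chi$-boundedness}

Let $\chi(G)$ and $\omega(G)$ be the chromatic number and clique number of $G$. The analogue of \ref{KP} for $\chi$ and $\omega$ is the Gy\'arf\'as-Sumner conjecture~\cite{gyarfas,sumner}. The analogue of \ref{KO} was conjectured by Scott~\cite{scott}
and disproved in~\cite{pawlik}. So \ref{main} has no such analogue in general, but it has one, with a polynomial bound, as soon as a complete bipartite graph is also excluded as an induced subgraph.

\begin{thm}\label{chi}
For every graph $H$, every forest $F$ of $H$, and every integer $t\ge 1$, there exists $c>0$ such that $\chi(G)\le \omega(G)^c$ for every graph $G$ that contains neither $K_{t,t}$ nor an $F$-filleting of $H$.
\end{thm}
\Proof
Let $c_0$ satisfy \ref{main}, and let $\omega=\omega(G)$; we may assume that $\omega\ge 2$. Let $s=(\omega+1)^t$. By the Erd\H{o}s-Szekeres bound for Ramsey numbers, every set of $s$ vertices of $G$ includes a stable set of size $t$. Since $G$ does not contain $K_{t,t}$,
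it has no $s$-biclique. By \ref{main}, every induced subgraph of $G$ has average degree less than $s^{c_0}$, and so $\chi(G)\le s^{c_0}+1\le \omega^{2tc_0+1}$.~\bbox

There is also a Ramsey version of \ref{main}.

\begin{thm}\label{ramsey}
For every graph $H$, every forest $F$ of $H$, and every integer $r\ge 1$, there exists $c>0$ with the following property. Let $s\ge 2$, and let $G$ be a graph with no $s$-biclique and with average degree at least $s^c$. Then for every colouring of the edges of $G$ with $r$ colours,
some induced $F$-filleting of $H$ in $G$ has all its edges of the same colour.
\end{thm}
\Proof
Let $c_0$ satisfy \ref{main}, and let $k\ge 2^{c_0}$ be an integer. By \ref{getpair}, if $c$ is large enough then there is a $(k,1)$-pair $(A,B)$ in $G$ such that all edges of $G[A\cup B]$ have the same colour. This graph has no $2$-biclique, and its average degree is
$2k|A|/(|A|+|B|)>k$. So it contains an $F$-filleting of $H$, by \ref{main} with $s=2$.~\bbox

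Two questions are left unanswered by our method. First, we have made no attempt to optimize the exponent $c$ in \ref{main}, and the value given by the proof is very large. Is it enough for $c$ to be linear in $|H|+|E(H)|$?
Second, the lengths $\ell_1\LL \ell_m$ in \ref{core} come from different cones, and may be far apart. Liu and Montgomery~\cite{LM} proved that large average degree forces a subdivision of any given graph, not necessarily induced, in which all the edges have the same length.
Can the subdivided edges in \ref{main} be given a common length, at least when $F$ allows this in a bipartite graph?

\end{document}
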